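\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\DeclareMathOperator{\tr}{tr}

\title[Star-shaped and almost convex $\lambda$-hypersurfaces]{Star-shaped and almost convex $\lambda$-hypersurfaces with positive $\lambda$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Huisken's theorem on mean convex self-shrinkers does not extend to $\lambda$-hypersurfaces with $H\geq\lambda>0$. In every dimension $n\geq2$ there are closed, embedded, non-round examples for whole intervals of $\lambda$, and they can be arbitrarily close to convex. With no symmetry assumption, we also find exactly where such almost convex examples accumulate: at $\lambda=(j-2)\sqrt{m/(j-1)}$, where $1\leq m\leq n-1$ and $j\geq4$ is even.
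\end{abstract}

\maketitle

\section{Introduction}

A hypersurface $\Sigma^n\subset\R^{n+1}$ is a $\lambda$-hypersurface if
\begin{equation}\label{lambda}
H=\langle X,N\rangle+\lambda.
\end{equation}
Here $X$ is the position vector, $N$ is the outward unit normal and $\lambda$ is a constant. The second fundamental form $A$ and the mean curvature $H=\tr A$ are positive on spheres. Throughout, closed means compact, connected and without boundary.

Solutions of \eqref{lambda} are the stationary points of the Gaussian area under a constraint on the Gaussian volume; see McGonagle and Ross \cite{MR}. The name is due to Cheng and Wei \cite{CW1}.

\begin{exa}\label{cyl}
For $1\leq m\leq n$, the cylinder $\R^{n-m}\times\Sp^m(r)$ solves \eqref{lambda} when $m/r-r=\lambda$. The case $m=n$ is the round sphere.
\end{exa}

For $\lambda=0$ the solutions are the self-shrinkers of mean curvature flow. Huisken \cite{Hu} proved that a closed embedded self-shrinker with $H\geq0$ is round, and Colding and Minicozzi \cite{CM} treated complete ones with polynomial area growth. Cheng and Wei \cite{CW1} obtained a version for general $\lambda$: a complete embedded $\lambda$-hypersurface with polynomial area growth is a hyperplane or is as in Example \ref{cyl}, provided that
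\begin{equation}\label{CW}
H\geq\lambda\qquad\text{and}\qquad\lambda\big((H-\lambda)\tr A^3-|A|^2\big)\geq0.
\end{equation}
The first condition says that $\Sigma$ is star-shaped about the origin. The second is empty for $\lambda=0$. Huisken's theorem would therefore extend to $\lambda$-hypersurfaces if the second condition could be dropped.

For $\lambda<0$ it cannot be dropped, because of the convex curves of Chang \cite{Ch} and the convex spheres of Cheng, Lai and Wei \cite{CLW1}. For $\lambda>0$ there is much more rigidity. Closed embedded curves are circles \cite{Ch,G}, and Heilman \cite{He} proved that convex solutions are hyperplanes, round cylinders or round spheres. Closed embedded solutions of other topological types exist \cite{CW2,LW}, but they are not star-shaped. The closest result to ours is the recent construction by Cheng, Lai and Wei \cite{CLW2} of non-round embedded spheres with $\lambda>0$ that are mean convex, a weaker property than $H\geq\lambda$. To our knowledge, it has remained open whether $H\geq\lambda>0$ forces a closed embedded solution to be round.

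We show that it does not, in any dimension $n\geq2$, even for hypersurfaces that are nearly convex. Call $\Sigma$ \emph{$\epsilon$-convex} if its smallest and largest principal curvatures satisfy $\kappa_{\min}\geq-\epsilon\kappa_{\max}$ at every point. Put
\[
\lambda_{m,j}=(j-2)\sqrt{\frac{m}{j-1}},\qquad
\Lambda_n=\{\lambda_{m,j}:1\leq m\leq n-1,\ j=4,6,8,\dots\}.
\]
The set $\Lambda_n$ is discrete, and its least element is $2/\sqrt3$ for every $n\geq2$.

\begin{thm}\label{exist}
Let $1\leq m\leq n-1$, let $j\geq4$ be even and let $\epsilon>0$. There is $\delta>0$ such that for every
\[
\lambda\in(\lambda_{m,j}-\delta,\lambda_{m,j})\ \text{ if }m\leq4,\qquad
\lambda\in(\lambda_{m,j},\lambda_{m,j}+\delta)\ \text{ if }m\geq5,
\]
there is a non-round, embedded, $\epsilon$-convex $\lambda$-hypersurface in $\R^{n+1}$ with $H>\lambda$. It is diffeomorphic to $\Sp^n$ and invariant under $O(n-m)\times O(m+1)$.
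\end{thm}

If the dimension may depend on $\lambda$, every large $\lambda$ occurs.

\begin{thm}\label{large}
For each $\epsilon>0$ there is $\lambda_0$ such that for every $\lambda\geq\lambda_0$, there is a closed, non-round, embedded, $\epsilon$-convex $\lambda$-hypersurface with $H>\lambda$, of dimension $n=\lceil3\lambda^2/4\rceil$.
\end{thm}

Theorem \ref{exist} shows that convexity in Heilman's theorem cannot be relaxed to a pinching condition that is locally uniform in $\lambda$. Among star-shaped solutions, this failure takes place only at $\Lambda_n$. No symmetry is assumed in the next statement.

\begin{thm}\label{rigid}
Let $n\geq2$, $\lambda>0$ and $\lambda\notin\Lambda_n$. There is $\epsilon>0$ such that if $|\lambda'-\lambda|<\epsilon$, then every closed, embedded, $\epsilon$-convex $\lambda'$-hypersurface in $\R^{n+1}$ with $H\geq\lambda'$ is a round sphere.
\end{thm}

\begin{rmk}
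Products with Euclidean spaces give complete examples with $H>\lambda$ and polynomial area growth in all higher dimensions. For a fixed $n$, we do not determine all $\lambda$ for which $H\geq\lambda$ alone implies roundness. We also do not decide whether the spheres of \cite{CLW2} lie on one of our families.
\end{rmk}

Our examples are long cylinders, slightly rippled by a Hermite polynomial and closed off far from the origin. Shapes of this kind appear in the degenerate neckpinches of Angenent and Vel\'azquez \cite{AV}, and in the shrinkers with boundary of Angenent, Daskalopoulos and \v Se\v sum \cite{ADS}. As in \cite{CLW1}, we find them by shooting. The barriers used for Theorem \ref{rigid} are explicit substitutes for the shrinkers of \cite{ADS} and of Kleene and M{\o}ller \cite{KM}.

Section 2 reduces \eqref{lambda} to an ODE and computes its quadratic term at the cylinder. Section 3 follows the solutions away from the origin and proves Theorems \ref{exist} and \ref{large}. Section 4 removes the symmetry and proves Theorem \ref{rigid}.

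\section{Setting up the ODE system}

Let $\lambda>0$ and $k=n-m\geq1$. Write $X=(x,y)\in\R^k\times\R^{m+1}$ and $u=\langle X,N\rangle$. An $O(k)\times O(m+1)$-invariant hypersurface is described by a profile curve in the variables $s=|x|$, $f=|y|$. Let $(\sin\theta,\cos\theta)$ be the normal of this curve, and let a dot denote the derivative in arc length. The principal curvatures are
\begin{equation}\label{curv}
\dot\theta,\qquad\frac{\sin\theta}{s}\quad(k-1\text{ times}),\qquad\frac{\cos\theta}{f}\quad(m\text{ times}),
\end{equation}
and $u=s\sin\theta+f\cos\theta$. With $b(s)=s-\frac{k-1}{s}$, equation \eqref{lambda} becomes
\begin{equation}\label{system}
\dot s=\cos\theta,\quad\dot f=-\sin\theta,\quad
\dot\theta=b(s)\sin\theta+\Big(f-\frac mf\Big)\cos\theta+\lambda.
\end{equation}

\subsection{The equation near the cylinder}
Let $r$ be the radius in Example \ref{cyl}, and put
\begin{equation}\label{mu}
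\mu=1+\frac m{r^2}=2+\frac\lambda r,\qquad\sigma=\frac1{r^2}=\frac{\mu-1}m.
\end{equation}
Then $\lambda=(\mu-2)\sqrt{m/(\mu-1)}$. So for fixed $m$, $\mu$ is an increasing function of $\lambda$ with range $(2,\infty)$, and $\mu=j$ exactly when $\lambda=\lambda_{m,j}$.

Where the profile is a graph over $s$, write $f=r-v(s)/r$. Then $\tan\theta=v'/r$. With $W=\sqrt{1+\sigma v'^2}$, the system \eqref{system} reads
\begin{equation}\label{veq}
\frac{v''}{W^2}=bv'-v-\frac{(\mu-1)v}{1-\sigma v}+\frac{(\mu-2)v'^2}{1+W}.
\end{equation}
This equation makes sense for $\sigma=0$ as well.

We use solutions with $v'(0)=0$. In terms of $\xi=v'/W$, equation \eqref{veq} has the form $(s^{k-1}\xi)'=s^{k-1}g(s,v,\xi)$ with $g$ smooth. Equivalently,
\[
v(s)=v(0)+\int_0^s\frac{\xi\,dt}{\sqrt{1-\sigma\xi^2}},\qquad
\xi(s)=s\int_0^1t^{k-1}g\big(ts,v(ts),\xi(ts)\big)\,dt.
\]
By the contraction principle, small $v(0)$ gives a unique solution, which depends smoothly on $s$, $v(0)$, $\mu$ and $\sigma$.

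For small $v$ and $v'$, we can expand \eqref{veq} as
\begin{equation}\label{expand}
v''-bv'+\mu v=-(\mu-1)\sigma v^2+\frac{\mu-2}2v'^2+\mathcal R,
\end{equation}
where $|\mathcal R|\leq C(1+s)(|v|+|v'|)^3+C|v'|^3/s$. The constant is uniform for bounded $\mu$ and $\sigma$.

\subsection{The resonant polynomial}
Fix an even $j\geq4$, and let $\omega(s)=s^{k-1}e^{-s^2/2}$. The Laguerre polynomial
\[
P(s)=(-1)^{j/2}L^{(k/2-1)}_{j/2}(s^2/2)
\]
has degree $j$ and positive leading coefficient. It satisfies $P'(0)=0$ and $P''-bP'+jP=0$, that is, $(\omega P')'=-j\omega P$. Put $I_2=\int_0^\infty P^2\omega\,ds$ and $I_3=\int_0^\infty P^3\omega\,ds$.

\begin{lem}\label{cubic}
We have $I_3>0$ and $\int_0^\infty PP'^2\omega\,ds=\frac j2I_3$.
\end{lem}

\begin{proof}
The positivity is classical; see \cite{AI}. The generating function
\[
\sum_{l\geq0}(-t)^lL_l^{(k/2-1)}(\rho)=(1+t)^{-k/2}e^{\rho t/(1+t)}
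\]
shows that $I_3$ is a positive multiple of the coefficient of $(t_1t_2t_3)^{j/2}$ in
\begin{multline*}
\int_0^\infty\rho^{k/2-1}e^{-\rho}\prod_{i=1}^3(1+t_i)^{-k/2}e^{\rho t_i/(1+t_i)}\,d\rho\\
=\Gamma(k/2)\,(1-t_1t_2-t_2t_3-t_3t_1-2t_1t_2t_3)^{-k/2}.
\end{multline*}
This coefficient is positive by the binomial series. For the second statement, multiply $(\omega P')'=-j\omega P$ by $P^2$ and integrate by parts.
\end{proof}

Consequently, if $\mu=j$ and $v=P$, the integral of the quadratic term of \eqref{expand} against $P\omega$ is $\beta(\sigma)I_3$, where
\begin{equation}\label{beta}
\beta(\sigma)=\frac{j(j-2)}4-(j-1)\sigma.
\end{equation}

\section{The behavior of the solutions}

In this section we fix $k$, $j$ and a number $\sigma_*\geq0$ with $\beta_*=\beta(\sigma_*)\neq0$. We consider pairs $(m,\lambda)$ for which $(\mu,\sigma)$ lies in a small neighborhood of $(j,\sigma_*)$. Choose $S$ so large that throughout this neighborhood
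\begin{equation}\label{S}
b(S)>2\mu+1+2\pi\sqrt\sigma,\qquad0<P'<P\ \text{ on }[S,\infty).
\end{equation}
Note that $b$ is increasing and $S^2>k-1$.

\subsection{The behavior of the solution when $s$ is large}
Consider a solution of \eqref{system} that starts at $s=S$ with $0<f<r$ and $0<\theta<\frac\pi2$. Follow it as long as $f>0$ and $0<\theta<\frac\pi2$. During this time $s$ increases and $f$ decreases.

We say that the solution \emph{flares} if it reaches $\theta=0$ at a point with $f>0$, and that it \emph{folds} if it reaches $\theta=\frac\pi2$ at a point with $f>0$. At the first kind of point $\dot\theta=f-m/f+\lambda<0$, because $f<r$. At the second kind $\dot\theta=b+\lambda>0$. Hence flaring and folding are disjoint open conditions on the initial data.

\begin{lem}\label{close}
If the solution neither flares nor folds, then $\dot\theta>0$ along it, and it reaches $f=0$ in finite length with $\theta\to\frac\pi2$.
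\end{lem}

\begin{proof}
Use $s$ as the parameter, and let
\begin{equation}\label{q}
q=\frac{d\theta}{ds}=b\tan\theta+f-\frac mf+\lambda\sec\theta.
\end{equation}
Since $df/ds=-\tan\theta$, we get
\[
\frac{dq}{ds}=\frac{b+\lambda\sin\theta}{\cos^2\theta}\,q-\Big(\frac m{f^2}-\frac{k-1}{s^2}\Big)\tan\theta.
\]
The bracket is positive, as $m/f^2>\mu-1>1>(k-1)/s^2$.

Suppose that $q\leq0$ at some point. From there on, $q$ is negative and decreasing. Since $\theta$ stays positive, $s$ has a finite limit $L$. Since $\theta$ decreases, $\tan\theta$ is bounded, so the solution can end only with $f\to0$, and $f\leq C(L-s)$. Then \eqref{q} gives $q\leq C-c/(L-s)$ with $c>0$. This forces $\theta\to-\infty$, a contradiction.

Therefore $q>0$, $\theta$ increases, and $\dot f$ is bounded above by a negative constant. So $f\to0$ in finite length. By \eqref{system} and $\dot\theta>0$, the quotient $\cos\theta/f$ is bounded, and hence $\theta\to\frac\pi2$.
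\end{proof}

\begin{lem}\label{fold}
If the solution passes through a point where $v'=v$ and $0<\sigma v\leq\frac14$, then it folds.
\end{lem}

\begin{proof}
Use $w=r-f=v/r$ as the parameter. At the given point, $\tan\theta=w\leq r/4$. For $0<w\leq r/2$ we have
\[
\frac mf-f-\lambda=w\Big(1+\frac{\mu-1}{1-w/r}\Big)\leq2\mu w.
\]
Thus, as long as $\tan\theta\geq w$ and $w\leq r/2$, \eqref{q} and \eqref{S} give
\[
\frac{d\theta}{dw}=\frac q{\tan\theta}\geq b(S)-2\mu>1+\frac{2\pi}r.
\]
In particular the inequality $\tan\theta\geq w$ persists, and $\theta$ reaches $\frac\pi2$ before $w$ has increased by $r/4$.
\end{proof}

\subsection{The behavior of the solution when $\mu$ is near $j$}
Assume that $\beta_*(\mu-j)>0$, and put
\begin{equation}\label{a0}
a_0=\frac{(\mu-j)I_2}{\beta_*I_3}>0.
\end{equation}
For $a\in[a_0/2,2a_0]$, let $v_a$ solve \eqref{veq} with $v_a(0)=aP(0)$ and $v_a'(0)=0$.

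All limits below are taken as $(\mu,\sigma)\to(j,\sigma_*)$, and they are uniform in $a$. By smooth dependence, $v_a/a\to P$ in $C^2$ on bounded intervals. In particular $0<v_a'(S)<v_a(S)$ and both numbers are small, so the previous subsection applies to $v_a$.

\begin{prop}\label{types}
If $(\mu,\sigma)$ is close enough to $(j,\sigma_*)$, then one of $v_{a_0/2}$, $v_{2a_0}$ flares and the other folds.
\end{prop}

\begin{proof}
Let $a=\tau a_0$ with $\tau\in\{\frac12,2\}$, and write $v=v_a$. Let $s_*$ be the first $s>S$ at which $v'=0$, $v'=v$ or $s=\frac12\log\frac1a$. By \eqref{S} and the convergence $v/a\to P$, we have $s_*\to\infty$. Since $0\leq v'\leq v$ on $[S,s_*]$,
\begin{equation}\label{apriori}
|v|+|v'|+|v'|/s\leq Cae^s\leq C\sqrt a\qquad\text{on }(0,s_*].
\end{equation}

Consider the Wronskian $\mathcal W=\omega(Pv'-P'v)$. It vanishes at $s=0$, and \eqref{expand} gives
\[
\mathcal W'=\omega P\Big((j-\mu)v-(\mu-1)\sigma v^2+\frac{\mu-2}2v'^2+\mathcal R\Big).
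\]
Here $|\mathcal R|\leq Ca^3(1+s)e^{3s}$. The bounds \eqref{apriori} and the Gaussian factor in $\omega$ allow us to use dominated convergence. By Lemma \ref{cubic} and \eqref{a0},
\begin{equation}\label{wronskian}
\begin{split}
\mathcal W(s_*)&=(j-\mu)a\big(I_2+o(1)\big)+a^2\big(\beta_*I_3+o(1)\big)\\
&=aa_0\beta_*I_3\big(\tau-1+o(1)\big).
\end{split}
\end{equation}

If $s_*=\frac12\log\frac1a$, then $|\mathcal W(s_*)|\leq Cs_*^j\omega(s_*)=o(a^2)$, which contradicts \eqref{wronskian}. Two cases remain. If $v'(s_*)=0$, the solution flares, and $\mathcal W(s_*)=-\omega P'v<0$. If $v'(s_*)=v(s_*)$, the solution folds by Lemma \ref{fold}, and $\mathcal W(s_*)=\omega(P-P')v>0$. By \eqref{wronskian}, the two values of $\tau$ give opposite signs of $\mathcal W(s_*)$.
\end{proof}

\begin{prop}\label{main}
Let $\epsilon>0$. If $(\mu,\sigma)$ is close enough to $(j,\sigma_*)$ and $\beta_*(\mu-j)>0$, then $\R^{k+m+1}$ contains a non-round, embedded, $\epsilon$-convex, $O(k)\times O(m+1)$-invariant $\lambda$-hypersurface with $H>\lambda$, diffeomorphic to a sphere.
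\end{prop}

\begin{proof}
The interval $[a_0/2,2a_0]$ is connected. So by Proposition \ref{types}, some $v_a$ neither flares nor folds. By Lemma \ref{close}, its profile is a graph over an interval $[0,L]$ and meets both axes orthogonally. It generates a closed embedded $C^1$ hypersurface $\Sigma$, which is $C^2$ away from $\{y=0\}$.

Where $S\leq s<L$, all the curvatures \eqref{curv} are positive. Their sum $u+\lambda$ is bounded, so $\Sigma$ is $C^{1,1}$ across $\{y=0\}$. It solves \eqref{lambda} almost everywhere, and is therefore smooth by elliptic regularity. On this part $u=s\sin\theta+f\cos\theta>0$, including at $s=L$.

Where $s\leq S$, we have $\|v_a\|_{C^2}\leq Ca$. Thus
\[
u=\frac rW\big(1-\sigma v_a+\sigma sv_a'\big)>0.
\]
The first two curvatures in \eqref{curv} equal $v_a''/(rW^3)$ and $v_a'/(rsW)$, so they are at most $Ca/r$ in absolute value. The third is at least $1/(2r)$. For small $a$, it follows that $\Sigma$ is $\epsilon$-convex and not umbilic.

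Finally, $H-\lambda=u>0$ everywhere, so $\Sigma$ is a radial graph over the unit sphere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Take $k=n-m$ and $\sigma_*=(j-1)/m$. By \eqref{beta},
\[
\beta_*=\frac{j(j-2)}{4m}\Big(m-4-\frac4{j(j-2)}\Big).
\]
This is negative for $m\leq4$ and positive for $m\geq5$. As $\lambda\to\lambda_{m,j}$ we have $(\mu,\sigma)\to(j,\sigma_*)$, and $\mu-j$ has the sign of $\lambda-\lambda_{m,j}$. Now apply Proposition \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Take $k=1$, $j=4$ and $\sigma_*=0$, so that $\beta_*=2$. Given $\lambda$, let $m=\lceil3\lambda^2/4\rceil-1$. As $\lambda\to\infty$, the number $(\mu-2)^2/(\mu-1)=\lambda^2/m$ exceeds $4/3$ and tends to $4/3$. Hence $\mu>4$ and $(\mu,\sigma)\to(4,0)$, and Proposition \ref{main} applies.
\end{proof}

\section{The behavior without symmetry}

\subsection{Limits of almost convex solutions}
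Let $\Sigma_i=\partial\Omega_i$ be closed, embedded, $\epsilon_i$-convex $\lambda_i$-hypersurfaces with $H\geq\lambda_i$, where $\Omega_i$ is bounded, $\epsilon_i\to0$ and $\lambda_i\to\lambda>0$. Since $u\geq0$, the flow of $-X$ preserves $\overline\Omega_i$. That is, $\overline\Omega_i$ is star-shaped about the origin.

For large $i$ we have $\kappa_{\max}\leq2H$, so
\begin{equation}\label{Abound}
|A|\leq C(1+|X|).
\end{equation}
At a point $p_i\in\Sigma_i$ closest to the origin, $0\leq\frac12\Delta|X|^2=n-Hu\leq n-|p_i|^2$. By \eqref{Abound} and elliptic estimates, a subsequence of the pointed immersions $(\Sigma_i,p_i)$ converges smoothly. The limit $\Sigma_\infty$ is a complete, connected, immersed $\lambda$-hypersurface with $A\geq0$ and $H\geq\lambda$.

Star-shapedness passes to the limit in the following form. Suppose that $e$ is a unit vector, $te\in\Sigma_\infty$, and $\langle e,N\rangle>0$ at this point. For unit vectors $e'$ near $e$ and large $i$, the line $\R e'$ crosses the nearby sheet of $\Sigma_i$ outwards, at a point $t_i(e')e'$. We have $t_i(e')\geq0$ because $u\geq0$, and so
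\begin{equation}\label{ray}
\overline\Omega_i\cap[0,\infty)e'=[0,t_i(e')]\,e'.
\end{equation}
In particular, no point $t'e$ with $t'>t$ lies on $\Sigma_\infty$.

The convex case of the next lemma is Heilman's theorem \cite{He}. We include a short proof, based on the quotient $A/H$ as in \cite{Hu,CM}.

\begin{lem}\label{limit}
After a rotation, the image of $\Sigma_\infty$ is $\R^{n-m}\times\Sp^m(r)$ for some $1\leq m\leq n$.
\end{lem}

\begin{proof}
Suppose first that $A$ has rank at least two somewhere. By Sacksteder's theorem \cite{S}, a complete connected hypersurface with nonnegative sectional curvature, not identically zero, is the boundary of a convex set. So $\Sigma_\infty$ has polynomial area growth.

Let $\mathcal L=\Delta-\nabla_{X^T}$. Differentiating \eqref{lambda} twice gives $\nabla^2H=\nabla_{X^T}A+A-uA^2$. With Simons' identity $\Delta A=\nabla^2H+HA^2-|A|^2A$, we obtain
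\[
\mathcal LA=(1-|A|^2)A+\lambda A^2,\qquad\mathcal LH=(1-|A|^2)H+\lambda|A|^2.
\]
Hence $B=A/H$ satisfies
\begin{equation}\label{B}
\tfrac12\big(\mathcal L+2\nabla_{\nabla\log H}\big)|B|^2=|\nabla B|^2+\lambda H\big(\tr B^3-|B|^4\big).
\end{equation}
The last term is nonnegative by the Cauchy--Schwarz inequality, since $B\geq0$ and $\tr B=1$. The operator on the left is symmetric for the weight $H^2e^{-|X|^2/2}$, which has finite integral, and $|B|\leq1$. Testing against $\chi^2|B|^2$, for cutoff functions $\chi$ tending to $1$, shows that $|B|$ is constant. Then \eqref{B} gives $\nabla B=0$.

The Codazzi equation now reads $B_{bc}\nabla_aH=B_{ac}\nabla_bH$. As $B$ has rank at least two, $\nabla H=0$. So $A$ is parallel, and $\Sigma_\infty$ is a round sphere or cylinder. It is centered at the origin because $u$ is constant.

Otherwise $A$ has rank one everywhere. By Hartman and Nirenberg \cite{HN}, a complete flat hypersurface is a cylinder over a plane curve $\gamma$. This curve solves \eqref{lambda} and has curvature $\kappa\geq\lambda$. On any solution curve with positive curvature, $u$ and $|X|$ are periodic in arc length \cite[Section 2.1]{Ch}. Also, $u\geq0$ and $\dot u=\kappa\langle X,\dot X\rangle$, so $u$ can vanish only at the origin.

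If $0\notin\gamma$, the polar angle is strictly monotone and unbounded. By \eqref{ray} each ray contains only one point of $\gamma$, so $\gamma$ covers a simple closed curve. If $0\in\gamma$, then \eqref{ray} with $t=0$ confines $\gamma$ to the closed half-plane on the inner side of its tangent at $0$. It therefore returns to $0$ with the same normal and closes up. The polar angle is strictly monotone in between, so again $\gamma$ covers a simple closed curve. For $\lambda>0$, the only closed embedded solution of \eqref{lambda} in the plane is the circle centered at the origin \cite[Theorem 1.3]{Ch}, \cite{G}.
\end{proof}

From now on, $m$ is given by Lemma \ref{limit}, $k=n-m$, and $r_i>0$ solves $m/r_i-r_i=\lambda_i$.

\begin{lem}\label{graph}
For each $R>0$ and all large $i$, the set $\Omega_i\cap\{|x|\leq R\}$ is the region enclosed by a graph $|y|=r_i+w_i(x,y/|y|)$, and $w_i\to0$ smoothly.
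\end{lem}

\begin{proof}
By \eqref{ray}, in each fixed cone $\{|x|\leq c|y|,\ y\neq0\}$ the hypersurface $\Sigma_i$ is eventually a single radial graph. This graph converges to the cylinder, and $\Omega_i$ lies beneath it. It remains to exclude points of $\Sigma_i$ converging to a point of $\R^k\times\{0\}$. By \eqref{Abound}, discs of a small fixed radius about such points would subconverge to an $n$-dimensional disc in $\{|y|<r/2\}$. Since $k<n$, this disc would enter the interior of one of the cones, which is impossible.
\end{proof}

\subsection{Barriers}
In this subsection $\Sigma=\partial\Omega$ is any closed embedded $\lambda$-hypersurface with $\lambda>0$. Let $k\geq1$, let $r,\mu$ be as in \eqref{mu}, and put $c_0=\lambda/r+8/r^2$. Fix an even integer $d$ and a radius $R_0$ with
\begin{equation}\label{d}
d\geq\mu+2c_0+2,\qquad R_0\geq\lambda d,\qquad R_0^2\geq d(3d+k).
\end{equation}

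\begin{lem}\label{touch}
Let $Z(x)$ be smooth and convex, and let $\Phi=|y|^2/r^2+Z(x)$. Suppose that $p\in\Sigma$, $\Phi(p)=1$, $\nabla\Phi(p)\neq0$, and that $\{\Phi<1\}\subset\Omega$ near $p$. Then at $p$,
\[
E[Z]:=\Delta Z+|\nabla Z|^2-\langle x,\nabla Z\rangle+\mu Z+c_0Z^2\geq0.
\]
\end{lem}

\begin{proof}
At $p$ we have $N=(N_x,N_y)=\nabla\Phi/|\nabla\Phi|$, and the level set $\{\Phi=1\}$ has mean curvature at least $H=u+\lambda$. Therefore
\begin{align*}
0&\leq\Delta\Phi-\nabla^2\Phi(N,N)-\langle X,\nabla\Phi\rangle-\lambda|\nabla\Phi|\\
&\leq\frac2{r^2}\big(m+|N_x|^2\big)+\Delta Z-2(1-Z)-\langle x,\nabla Z\rangle-\frac{2\lambda}r\sqrt{1-Z}.
\end{align*}
Use $m/r^2=1+\lambda/r$, and $\sqrt{1-Z}\geq1-\frac12Z-\frac12Z^2$ for $Z\leq1$. This gives
\[
0\leq\frac2{r^2}|N_x|^2+\Delta Z-\langle x,\nabla Z\rangle+\mu Z+\frac\lambda rZ^2.
\]
If $Z\leq\frac12$, then $|\nabla\Phi|^2\geq2/r^2$, so the first term is at most $|\nabla Z|^2$. If $Z\geq\frac12$, it is at most $8Z^2/r^2$.
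\end{proof}

The next lemma says that $\Sigma$ can leave the cylinder only at a polynomial rate.

\begin{lem}\label{growth}
Suppose that $\{|x|=R_0,\ y=0\}\subset\Omega$. On $\Sigma\cap\{|x|\geq R_0\}$, each of the functions
\[
\frac{|y|-r}{|x|^d},\qquad\frac{1-|y|^2/r^2}{|x|^d}
\]
can attain a positive maximum only where $|x|=R_0$.
\end{lem}

\begin{proof}
Suppose that one of them attains its maximum $\alpha>0$ at a point $p$ with $s=|x|>R_0$.

For the first function, let $F=r+\alpha s^d$ and $W=\sqrt{1+F'^2}$. Since $\Omega$ is bounded, $\Omega\cap\{|x|\geq R_0\}$ lies inside the graph $|y|=F$, and $\Sigma$ touches this graph at $p$. So the mean curvature $H_F$ of the graph is at most $u+\lambda$ there. On the other hand, $m/F-F-\lambda\geq-\mu\alpha s^d$ and $W\leq1+F'$, whence
\begin{align*}
W(H_F-u-\lambda)&=-\frac{F''}{W^2}+bF'+\frac mF-F-\lambda W\\
&\geq\alpha s^d\Big(d-\mu-\frac{\lambda d}s-\frac{d(d+k-2)}{s^2}\Big).
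\end{align*}
This is positive by \eqref{d}, a contradiction.

For the second function, take $Z=\alpha|x|^d$. The set $\{\Phi<1,\ |x|\geq R_0\}$ misses $\Sigma$, and each of its components meets $\{|x|=R_0,\ y=0\}$. So it lies in $\Omega$. At $p$ we have $0<Z\leq1$, and hence
\[
E[Z]\leq Z\Big(\frac{d(2d+k)}{s^2}-d+\mu+c_0\Big)<0.
\]
This contradicts Lemma \ref{touch}.
\end{proof}

Since $\Sigma$ is compact, no distant cross-section of it can be much thicker than the cylinder. Write $x=(x_1,z)\in\R\times\R^{k-1}$ and $M=R_0^d$.

\begin{lem}\label{slice}
Let $T\geq R_0$ and $0<\alpha M\leq\min\{1,1/c_0\}$. If the point $(x_1,z,y)=(T,0,0)$ lies in $\Omega$, then some point of $\Sigma\cap\{x_1=T\}$ satisfies
\[
|y|^2/r^2-1<\alpha(M-|z|^d).
\]
\end{lem}

\begin{proof}
Let $D$ be the maximum on $\Sigma\cap\{x_1\geq T\}$ of
\[
x_1^{-d}\big(1-|y|^2/r^2+\alpha(M-|z|^d)\big).
\]
The half-line $\{x_1>T,\ z=0,\ y=0\}$ meets $\Sigma$, so $D>0$. If the lemma fails, $D$ is attained at a point $p$ with $x_1>T$.

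Put $Y=\alpha|z|^d+Dx_1^d$ and $Z=Y-\alpha M$. The convex set $\{\Phi<1,\ x_1\geq T\}$ misses $\Sigma$ and contains $(T,0,0)$, so it lies in $\Omega$. At $p$ we have $0<Y\leq2$. Thus $Z^2\leq2Y+\alpha^2M^2$, and
\[
\Delta Z+|\nabla Z|^2\leq d(3d+k)\big(\alpha|z|^{d-2}+Dx_1^{d-2}\big)\leq Y+\alpha M.
\]
The last step uses $x_1\geq R_0$ and $R_0^2|z|^{d-2}\leq|z|^d+M$. Since $\langle x,\nabla Z\rangle=dY$ and $\mu>2$,
\[
E[Z]\leq(1-d+\mu+2c_0)Y+(2-\mu)\alpha M<0.
\]
This contradicts Lemma \ref{touch}.
\end{proof}

\subsection{Relation between the limit and $\lambda$}

\begin{proof}[Proof of Theorem \ref{rigid}]
If the conclusion fails, there is a sequence $\Sigma_i$ as in Section 4.1 with no $\Sigma_i$ round. We show that $\lambda\in\Lambda_n$. The linearization of \eqref{lambda} at $\R^k\times\Sp^m(r)$ is
\begin{equation}\label{jacobi}
\Delta_xV-\langle x,\nabla_xV\rangle+r^{-2}\Delta_{\Sp^m}V+\mu V=0.
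\end{equation}
The product of a Hermite polynomial of degree $h$ and a spherical harmonic of degree $l$ solves \eqref{jacobi} exactly when
\[
h+\frac{l(l+m-1)}{r^2}=\mu=1+\frac m{r^2}.
\]
Since $\lambda>0$, we have $r^2<m$. So the only possibilities are $(h,l)=(1,1)$, which corresponds to rotations, and $(h,l)=(\mu,0)$.

If $m=n$, then $h=0$, and \eqref{jacobi} has no nonzero solution. By Lemma \ref{graph} and the implicit function theorem, $\Sigma_i$ is round for large $i$, contrary to assumption. Hence $k\geq1$.

Choose $d$ and $R_0$ so that \eqref{d} holds for $\lambda$ and for all $\lambda_i$ with $i$ large. By the implicit function theorem, we may rotate $\Sigma_i$, by rotations tending to the identity, so that $w_i$ is $L^2$-orthogonal on $\{|x|\leq R_0\}$ to all the functions $x_ay_b$. Lemma \ref{graph} applies equally to the rotated sequence. Let
\[
\eta_i=\max_{|x|\leq R_0}|w_i|.
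\]
Then $\eta_i\to0$. Also $\eta_i>0$, because $\Sigma_i$ is compact and real analytic. Lemma \ref{growth} gives a constant $C_1$ such that on all of $\Sigma_i\cap\{|x|\geq R_0\}$,
\begin{equation}\label{poly}
|y|-r_i\leq C_1\eta_i|x|^d,\qquad|y|^2/r_i^2-1\geq-C_1\eta_i|x|^d.
\end{equation}

The functions $w_i/\eta_i$ solve linear elliptic equations whose coefficients converge to those of \eqref{jacobi}. By \eqref{poly} and interior estimates, a subsequence converges locally smoothly to a solution $V\not\equiv0$ of \eqref{jacobi} with polynomial growth. Expand $V$ in Hermite polynomials and spherical harmonics. The orthogonality condition removes the terms with $l=1$. Therefore $\mu=j$ is an integer, $j\geq3$, and $V=V(x)$ is a polynomial of degree $j$.

It remains to show that $j$ is even. If $j$ is odd, the leading homogeneous part of $V$ is positive in some direction, which we take as the $x_1$-direction. Let $K=2^{1+d/2}C_1$. We claim that for large $T$,
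\begin{equation}\label{T}
\frac2rV(T,z)>K(M-|z|^d)\qquad\text{for all }|z|\leq T.
\end{equation}
Indeed, there is $c>0$ such that $V(T,z)\geq cT^j$ when $|z|\leq cT$ and $T$ is large. When $cT\leq|z|\leq T$, the left side of \eqref{T} is at least $-CT^j$, while the right side is at most $K(M-c^dT^d)$. Since $d>j$, the claim follows.

Fix such a $T$ with $T^d\geq2M$. For large $i$, we then have
\begin{equation}\label{final}
|y|^2/r_i^2-1\geq K\eta_i(M-|z|^d)\qquad\text{on }\Sigma_i\cap\{x_1=T\}.
\end{equation}
Where $|z|\leq T$, this follows from \eqref{T}, Lemma \ref{graph} and $w_i/\eta_i\to V$. Where $|z|\geq T$, it follows from \eqref{poly}, because there
\[
|x|^d\leq2^{d/2}|z|^d\leq2^{1+d/2}(|z|^d-M).
\]
But $(T,0,0)\in\Omega_i$ by Lemma \ref{graph}, so \eqref{final} contradicts Lemma \ref{slice} with $\alpha=K\eta_i$. Thus $j$ is even, and $\lambda=\lambda_{m,j}\in\Lambda_n$.
\end{proof}

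\end{document}
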